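\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\title{A Short Proof of Reputation Failure under Observational Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
I give a short proof of the main theorem of Pei (2020). When each short-run player sees all her predecessors' actions but only the last $K$ actions of a patient player, a sufficiently unlikely commitment type does not protect the patient player from his worst pure stage-game equilibrium payoff. The equilibrium is a two-state rule that looks back one period. Beliefs are bounded by holding the public draws fixed, after which the strategic type passes for the commitment type by winning at most $K$ coin tosses. The proof covers every game and every discount factor in the original statement, and it supplies the off-path beliefs that sequential equilibrium requires.

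\section{Introduction}\label{sec1}
A patient seller whose whole record is public can secure nearly his Stackelberg payoff by imitating a commitment type (Fudenberg and Levine 1989). Pei (2020, Theorem 1) shows that this guarantee is lost when buyers see only the seller's last $K$ actions, even though they see every earlier buyer's choice. The difficulty is that those choices respond to the seller's behavior, and there are arbitrarily many of them. One has to show that they never add up to convincing evidence of commitment.

This paper settles the difficulty by running both types of seller on the same public draws. Take Pei's version of the product choice game, in which the seller picks the row:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $T$ & $N$ \\ \hline
$H$ & $2,1$ & $-1,0$ \\ \hline
$L$ & $3,-1$ & $0,0$ \\ \hline
\end{tabular}
\end{center}
A buyer trusts the seller (plays $T$) if he played $H$ in the previous period and either her predecessor trusted him or a public lottery comes up. A trusted seller plays $H$. A strategic seller who is not trusted tosses a coin and plays $H$ with probability $1/4$. The odds of the lottery make him indifferent.

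Suppose nobody has deviated, and consider a buyer who is meant to play $N$ although she sees only $H$. If the seller is committed to $H$, then the lottery has never come up. But on those draws, all earlier buyers would have played $N$ \textit{whatever the seller did}. So the strategic type produces the same observation whenever his last $K$ tosses give $H$. Her posterior on commitment is therefore at most $4^K$ times the prior, however long the game has lasted, and for a small prior she is content to play $N$.

The general proof follows this outline, and is simpler than Pei's in two respects. First, his strategies have three phases, determined from the entire history of buyers' actions, and five cases in all. Mine have two cases, determined by last period's actions and the current draw. Second, he factors the posterior odds into two likelihood ratios and estimates each. With the draws fixed, the buyers' actions cancel, and it only remains to count coin tosses. The same comparison, with one extra case, handles histories off the equilibrium path, which the original proof leaves untreated (see Section \ref{sub4.2}).

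\paragraph{Related Literature:} The theorem, the play on the equilibrium path, and the indifference condition (\ref{r}) are due to Pei (2020). Later versions of that paper (Pei 2021, 2023) use equilibria in which consumers imitate their predecessors, and the idea of a rule that looks back one period should be credited to them.\footnote{My detailed comparisons refer to the 2020 text. As I recall it, the journal version dispenses with public randomization, works with perfect Bayesian equilibrium, lets the seller's mixing depend on his current reputation, and bounds that reputation by induction on time. The proof here uses the public randomization of the 2020 model and needs neither belief-dependent strategies nor an induction on beliefs.} Coupling and trembles of different orders are standard tools. The contribution of this paper is rule (\ref{rule}) together with the proof of Lemma \ref{L1}.

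\section{Baseline Model}\label{sec2}
The model is that of Pei (2020). In each period $t=0,1,\ldots$, player $1$ (he), whose discount factor is $\delta\in(0,1)$, meets a new player $2$ (she), who cares only about that period. Both see a fresh public draw $\xi_t$, uniform on $[0,1]$. They then simultaneously choose $a_t\in A$ and $b_t\in B$, where $A$ and $B$ are finite, and receive $u_1(a_t,b_t)$ and $u_2(a_t,b_t)$.

\begin{Assumption}\label{A1}
Each player has exactly one best reply to each pure action of the other. Exactly one action $a^*$ maximizes $u_1(a,\mathrm{BR}_2(a))$, where $\mathrm{BR}_2(a)$ is player $2$'s best reply to $a\in A$.
\end{Assumption}
\begin{Assumption}\label{A2}
The stage game has a Nash equilibrium in pure strategies.
\end{Assumption}

Write $b^*\equiv\mathrm{BR}_2(a^*)$ and $v^*\equiv u_1(a^*,b^*)$. With probability $\pi_0\in(0,1)$, player $1$ is a \textit{commitment type} who always plays $a^*$. Otherwise he is a \textit{strategic type}, whose payoff is $\mathbb{E}[\sum_{t\geq0}(1-\delta)\delta^t u_1(a_t,b_t)]$. He knows his type and all past actions and draws. For a fixed integer $K\geq1$, player $2$ in period $t$ observes
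\[
h^t\equiv\big(b_0,\ldots,b_{t-1},\;a_{\max\{0,t-K\}},\ldots,a_{t-1},\;\xi_t\big).
\]
Let $\pi(h^t)$ be the probability she assigns to the commitment type.

A \textit{sequential equilibrium} is a strategy profile and a system of beliefs with two properties (Kreps and Wilson 1982; for the infinite horizon, Pei follows P\k{e}ski 2014). Each strategy is optimal at every history given the beliefs. The profile and the beliefs are limits, history by history, of completely mixed profiles and the beliefs they induce through Bayes' rule.

\section{Reputation Failure under a Two-State Rule}\label{sec3}
Let $(a',b')$ be the pure stage-game Nash equilibrium that is worst for player $1$, and let $\underline{v}_1\equiv u_1(a',b')$. Since $b'=\mathrm{BR}_2(a')$, we have $\underline{v}_1\leq v^*$. Set $\underline{\delta}\equiv0$ if $\underline{v}_1=v^*$, and otherwise
\begin{equation}\label{delta}
\underline{\delta}\equiv\max\Big\{
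\frac{\max_a u_1(a,b^*)-v^*}{\max_a u_1(a,b^*)-\underline{v}_1},\;
\frac{\underline{v}_1-u_1(a^*,b')}{v^*-u_1(a^*,b')}\Big\}.
\end{equation}

\begin{Theorem}[Pei 2020]\label{T1}
Suppose Assumptions \ref{A1} and \ref{A2} hold. For every $K\geq1$ there is $\overline{\pi}_0\in(0,1)$ such that, whenever $\pi_0\in(0,\overline{\pi}_0)$ and $\delta\geq\underline{\delta}$, some sequential equilibrium gives the strategic type a payoff of exactly $\underline{v}_1$.
\end{Theorem}

\paragraph{Short-Run Players' Welfare:} The same construction yields Pei's Lemma 3.2 and Theorem 2, which are special cases of the next statement. For $\delta_s\in(0,1)$, player $2$s' welfare is $\mathbb{E}[\sum_{t\geq0}(1-\delta_s)\delta_s^t u_2(a_t,b_t)]$, with the expectation taken over both types. The proof is in Appendix \ref{secA}.

\begin{Corollary}\label{C1}
Theorem \ref{T1} holds with any pure stage-game Nash equilibrium in the role of $(a',b')$. Given $\delta_s\in(0,1)$ and $\eta>0$, one can choose $\overline{\pi}_0$ and the equilibria so that player $2$s' welfare is within $\eta$ of $u_2(a',b')$.
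\end{Corollary}

\subsection{Proof of Theorem \ref{T1}}\label{sub3.1}
If $\underline{v}_1=v^*$, then $(a',b')=(a^*,b^*)$ by Assumption \ref{A1}, and it suffices to play this stage-game equilibrium at every history. So let $\underline{v}_1<v^*$. Since $u_1(a^*,b')\leq\underline{v}_1<v^*$, we have $b'\neq b^*$, and hence $a'\neq a^*$.

\paragraph{Equilibrium Strategies:} As $b'$ is a strict best reply to $a'$, there is $q\in(0,1/2)$ such that $b'$ is a best reply to every mixture of $a'$ and $a^*$ with weight at most $2q$ on $a^*$. Set
\begin{equation}\label{r}
\overline{\pi}_0\equiv q^{K+1},\qquad
r\equiv\frac{1-\delta}{\delta}\cdot\frac{\underline{v}_1-u_1(a^*,b')}{v^*-\underline{v}_1}.
\end{equation}
The second term in (\ref{delta}) gives $r\leq1$. Period $t$ is \textit{good} if
\begin{equation}\label{rule}
t\geq1,\qquad a_{t-1}=a^*,\qquad\text{and}\qquad\big(b_{t-1}\neq b'\ \text{ or }\ \xi_t\leq r\big),
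\end{equation}
and is \textit{bad} otherwise. Both players know this state.
\begin{itemize}
\item In a good period, they play $(a^*,b^*)$.
\item In a bad period, player $2$ plays $b'$, and the strategic type plays $a^*$ with probability $q$ and $a'$ otherwise.
\end{itemize}

\paragraph{Beliefs:} In every period, replace the strategic type's action by a uniformly random one with probability $\varepsilon$, and player $2$'s with probability $\varepsilon^2$. The draws matter only through the events $\{\xi_s\leq r\}$. So at each $h^t$ player $2$ weighs finitely many possibilities, whose posterior probabilities are bounded rational functions of $\varepsilon$. Her beliefs are their limits as $\varepsilon\to0$.

\begin{Lemma}\label{L1}
At every history, on or off the equilibrium path, $\pi(h^t)\leq\pi_0/q^K$.
\end{Lemma}
\begin{proof}
Assume that all of player $1$'s actions in $h^t$ are $a^*$, since otherwise $\pi(h^t)=0$. Fix the draws $\xi_0,\ldots,\xi_t$. Given these, let $C$ and $S$ be the probabilities that perturbed play produces the actions in $h^t$ under the commitment type and the strategic type. I claim that for small $\varepsilon$,
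\begin{equation}\label{key}
S\geq(1-\varepsilon)^t q^K\,C.
\end{equation}
Label the periods good or bad along the \textit{reference path}, on which player $1$ always plays $a^*$ and player $2$s act as in $h^t$. Player $1$'s actions before $\tau\equiv\max\{0,t-K\}$ are hidden at $h^t$. Let $m$ be the last bad period in $\{0,\ldots,\tau\}$, which exists because period $0$ is bad.

\textit{Case 1: all periods before $m$ are bad.} Periods $0,\ldots,m$ are bad despite $a^*$, so they stay bad whatever player $1$ does. Changing $a_0,\ldots,a_{m-1}$ therefore changes no state, and the probabilities of player $2$s' actions still multiply to $C$. Summed over all their values, these hidden actions contribute a factor $1$. Among periods $m,\ldots,t-1$, only $m$ and those after $\tau$ can be bad, which makes at most $K$. Playing $a^*$ from $m$ on thus contributes at least $(1-\varepsilon)^tq^K$, and (\ref{key}) follows.

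\textit{Case 2: some period before $m$ is good.} Let $s\geq1$ be the last one. Since $s+1$ is bad, (\ref{rule}) gives $b_s=b'$, so player $2$ trembled in period $s$. Change the hidden action $a_{s-1}$ to $a'$. This makes period $s$ bad and changes no other state. It removes her tremble at the cost of at most one tremble by player $1$, so this path alone gives
\[
\frac{S}{C}\geq\frac{\varepsilon}{|A|}\,\big((1-\varepsilon)q\big)^{t-1}\,\frac{1-\varepsilon^2}{\varepsilon^2}\longrightarrow\infty\qquad\text{as }\varepsilon\to0.
\]

There are finitely many patterns of draws, so for small $\varepsilon$, (\ref{key}) holds for all of them. Averaging over $\xi_0,\ldots,\xi_{t-1}$, which are independent of the type, and letting $\varepsilon\to0$ gives
$\pi(h^t)\leq\pi_0/\big(\pi_0+(1-\pi_0)q^K\big)\leq\pi_0/q^K$.
\end{proof}

\paragraph{Incentive Constraints:} In a good period both types play $a^*$, so $b^*$ is optimal for player $2$. In a bad period, Lemma \ref{L1} gives $\pi(h^t)\leq q$. She expects $a^*$ with probability at most $2q$ and $a'$ otherwise, so $b'$ is optimal.

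For the strategic type, assign the value $v^*$ to good periods and $\underline{v}_1$ to bad periods. By (\ref{rule}), his actions are then worth:
\[
\begin{array}{c|c|c}
 & a^* & a\neq a^* \\ \hline
\text{good period} & v^* & (1-\delta)u_1(a,b^*)+\delta\underline{v}_1 \\
\text{bad period} & (1-\delta)u_1(a^*,b')+\delta\big(rv^*+(1-r)\underline{v}_1\big) & (1-\delta)u_1(a,b')+\delta\underline{v}_1
\end{array}
\]
The top right entry is at most $v^*$ by the first term in (\ref{delta}). The bottom left entry equals $\underline{v}_1$ by (\ref{r}). The bottom right entry is at most $\underline{v}_1$, with equality at $a'$. So the prescribed actions attain the assigned value and no action exceeds it. Since payoffs are bounded and $\delta<1$, iterating shows that after every history his strategy earns the assigned value and no strategy earns more. Period $0$ is bad, so his payoff is $\underline{v}_1$. \qed

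\section{Concluding Remarks}\label{sec4}
I close with a by-product of the proof and a comparison with the original argument. Neither is needed for Theorem \ref{T1}.

\subsection{Other Information Structures}\label{sub4.1}
Inequality (\ref{key}) holds draw by draw, and it survives averaging over anything that player $2$ does not see. Suppose she observes $t$, $a_{t-1}$, $b_{t-1}$ and $\xi_t$, together with any fixed selection of the earlier draws, her predecessors' actions, and player $1$'s last $K$ actions. Then the same strategies form a sequential equilibrium, with the same $\overline{\pi}_0$ and $\underline{\delta}$. In particular, she may see all past draws, or the action of only one predecessor.

\subsection{Comparison with the Three-Phase Construction}\label{sub4.2}
The two devices that I remove are also where the argument in Pei (2020) needs repair.

The first is the factorization of the posterior odds. That argument bounds by $1$ the likelihood ratio (commitment type over strategic type) of player $2$s' history, conditional on player $1$'s observed actions. Take $K=t=2$, $r<1$ and $a_0=a_1=a^*$, and let $q$ be the strategic type's mixing probability. The conditional probability of $b_0=b_1=b'$ is $1-r$ under the commitment type, and
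\[
\frac{(1-r)q}{(1-r)q+r}<1-r
\]
under the strategic type. So this ratio exceeds $1$. It is the product of the two ratios that needs a bound, and (\ref{key}) provides one directly.

The second is the absorbing punishment phase, in which $(a',b')$ is played forever once $b^*$ has been followed by another action. In the product choice game with $K\geq3$, consider $(b_0,b_1,b_2)=(T,N,N)$ and $(a_0,a_1,a_2)=(H,H,H)$. The buyers' mistakes are common to both types, but $a_2=H$ requires a further mistake by the strategic type. Under any trembles that vanish uniformly in the draws, the period $3$ buyer is thus sure that the seller is committed, and she prefers $T$ to the prescribed $N$. Rule (\ref{rule}) avoids this problem because it punishes the seller by returning him to the initial state, where the strategic type still plays $H$ with positive probability.

\appendix
\section{Proof of Corollary \ref{C1}}\label{secA}
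Section \ref{sub3.1} never uses that $(a',b')$ is the worst equilibrium, which proves the first claim. The second is immediate if $(a',b')=(a^*,b^*)$. Otherwise, the outcome in period $t$ is $(a',b')$ whenever player $1$ is strategic and his first $t+1$ tosses all give $a'$. This fails with probability at most $\pi_0+(t+1)q$. Hence welfare differs from $u_2(a',b')$ by at most
\[
\big(\max u_2-\min u_2\big)\Big(\pi_0+\frac{q}{1-\delta_s}\Big).
\]
Since $\pi_0<q$, and $q$ can be chosen arbitrarily small independently of $\delta$, this can be made less than $\eta$. \qed

\end{document}
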